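\documentclass[a4paper,12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\cdom}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\text{d}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{H\"older stability in the inverse boundary value problem for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the two coefficients of the porous medium equation $\epsilon\pr_tu-\nabla\cdot(\gamma\nabla u^m)=0$, $m>1$, in dimension 3 or higher, are recovered from boundary measurements with Lipschitz stability in a fixed negative norm. This gives H\"older stability in the uniform norm, with an exponent that tends to 1 as the a priori smoothness grows. Only bounded, non-negative boundary data and a zero initial state are used. One of the two media compared must admit solutions that vanish at a single, arbitrarily prescribed point. We verify this condition for all media of small contrast when $m\geq2$, and for each simple medium when $m$ is close to 1. For the heat equation, $m=1$, no H\"older estimate holds even near a homogeneous medium.
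\end{abstract}

\section{Introduction}

Let $\dom\subset\R^n$, $n\geq3$, be a bounded connected open set with smooth boundary. In Calder\'on's problem \cite{Ca} one knows the voltage $H$ and the current $\gamma\pr_\nu H$ on $\pr\dom$ for all solutions of $\nabla\cdot(\gamma\nabla H)=0$, and looks for $\gamma$. These data determine $\gamma$ \cite{SU}, but they do so very poorly. Under an a priori $C^k$ bound, an error $\delta$ in the data leads to an error $|\log\delta|^{-\alpha}$ in $\gamma$ \cite{Al}, and only the value of $\alpha$ can be improved \cite{Ma}. The cause is the smoothing effect of the equation, and the same exponential ill-posedness is typical of inverse problems for diffusion \cite{KRS,Ve}.

We will show that a degenerate diffusion behaves differently. We consider the {\it porous medium equation} (PME)
\begin{equation}\label{eq}
\left\{\begin{array}{l}\epsilon(x)\pr_t u-\nabla\cdot(\gamma(x)\nabla u^m)=0\quad\text{in }Q_T=(0,T)\times\dom,\\[5pt]
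u|_{t=0}=0,\quad u=\phi\ \text{ on }S_T=(0,T)\times\pr\dom,\quad u\geq0,\end{array}\right.
\end{equation}
with $m>1$. For $m\geq2$ it governs the density of a polytropic gas in a material with porosity $\epsilon$ and permeability proportional to $\gamma$; see \cite{V}. We call $c=(\epsilon,\gamma)$ a {\it medium}. C\^arstea, Ghosh and Nakamura \cite{CGN} proved that the boundary fluxes produced by bounded data, observed for all time, determine the medium. Our question is how accurately they determine it.

For $k\geq2$ and $K>1$, let $\A=\A(k,K)$ be the set of pairs of functions $\epsilon,\gamma\geq1/K$ on $\R^n$ whose $W^{k,\infty}(\R^n)$ norms are at most $K$. All media are taken from such a class. The values outside $\dom$ are only an auxiliary extension. We give $\A$ the topology of locally uniform convergence. It is then compact, and convergence in $\A$ implies convergence in $C^{k-1}_{loc}$.

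For smooth $\phi\geq0$ vanishing near $t=0$, problem \eqref{eq} has a unique weak solution with $0\leq u\leq\sup\phi$ and $\nabla u^m\in L^2(Q_T)$. This is \cite[Theorem 1]{CGN}, whose proof applies to coefficients in $\A$. The Dirichlet-to-Neumann map $\Lambda_c\phi=\gamma\pr_\nu u^m|_{S_T}$ is defined by
\begin{equation}
\la\Lambda_c\phi,\psi|_{S_T}\ra=\int_{Q_T}\left(\gamma\nabla u^m\cdot\nabla\psi-\epsilon u\,\pr_t\psi\right)\dd t\dd x,\qquad \psi\in H^1(Q_T),\ \psi|_{t=T}=0.
\end{equation}
We measure the distance between the data of two media by
\begin{equation}\label{delta}
\delta_T=\delta_T(c_1,c_2)=\sup_{\phi,\psi}\left|\la\Lambda_{c_1}\phi-\Lambda_{c_2}\phi,\psi\ra\right|,\qquad \delta_\infty=\sup_T\delta_T.
\end{equation}
Here $\phi$ is as above, $\|\phi^m\|_{C^1(\overline{S_T})}\leq1$, $\|\psi\|_{C^1(\overline{S_T})}\leq1$, and $\psi$ is supported in a compact subinterval of $(0,T)$ of length at most 1. Letting $T$ be infinite does not make this distance artificially strong. We will see in section \ref{sec-dep} that on $\A$
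\begin{equation}\label{upper}
\delta_\infty\leq C\|c_1-c_2\|_{L^\infty(\dom)}^{2/(m+1)^2}.
\end{equation}

Throughout the paper we write
\begin{equation}
q=\frac1m,\qquad\beta=\frac{2}{1-q},\qquad\lambda_0=\beta(\beta+n-2),\qquad L=\nabla\cdot\gamma\nabla.
\end{equation}
The function $u=((m-1)(t_*-t))^{-\frac1{m-1}}w(x)^q$ solves the PME for $t<t_*$ exactly when
\begin{equation}\label{ell}
Lw=\epsilon w^q,\qquad w\geq0.
\end{equation}
In a homogeneous medium a multiple of $|x-y|^\beta$ solves \eqref{ell}. It gives the classical waiting time solution, in which the point $y$ stays dry while all other points are wet. Our hypothesis is that such solutions exist in the inhomogeneous medium.

\begin{dfn}\label{def}
A \emph{dry point solution} at $y\in\cdom$ is a $C^1$ weak solution of \eqref{ell} in a neighborhood of $\cdom$ which is positive except at $y$ and satisfies, for some $\kappa>0$,
\begin{equation}
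w(x)=A_c(y)|x-y|^\beta+O(|x-y|^{\beta+\kappa}),\qquad A_c(y)=\left(\frac{\epsilon(y)}{\lambda_0\gamma(y)}\right)^{\beta/2}.
\end{equation}
A medium has the \emph{dry point property} if there is such a solution at every $y\in\cdom$.
\end{dfn}

The {\it contrast} of a medium is the larger of $\max\epsilon/\min\epsilon$ and $\max\gamma/\min\gamma$, with extrema taken over $\cdom$. We call a smooth medium {\it simple} if $\cdom$ lies in the interior of a compact domain on which the metric $(\epsilon/\gamma)\dd x^2$ is simple. This means that the boundary of that domain is strictly convex and all its exponential maps are diffeomorphisms. The following result is proved in section \ref{forward}.

\begin{thm}\label{thm-forward}
\begin{enumerate}
\item[(a)] For $m\geq2$ there is $\eta=\eta(n,m)>0$ such that every medium of contrast at most $1+\eta$ has the dry point property.
\item[(b)] For every simple medium there is $m_0>1$ such that it has the dry point property for $1<m<m_0$.
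\item[(c)] For every $m>1$, the property holds for homogeneous media and is preserved by small $C^1$ perturbations of the medium.
\end{enumerate}
\end{thm}

In (a) the number $\eta$ depends neither on $\dom$ nor on the size of the derivatives of the coefficients. In (b) there is no smallness assumption on the medium.

Let $\|f\|_{s}=\sup_{j\geq0}2^{js}\|\Delta_jf\|_{L^\infty}$, $s\in\R$, be the norm of the H\"older--Zygmund space $C^s_*(\R^n)$, where the $\Delta_j$ are Littlewood--Paley projections. Our main result is the following.

\begin{thm}\label{thm-inverse}
Let $m>1$. There are $s>0$ and $k_0$, depending only on $n$ and $m$, with the following property. Let $k\geq k_0$, and let $\mathcal K\subset\A(k,K)$ be a compact set of media with the dry point property. Then there is $C>0$ such that, for all $c_1\in\mathcal K$, $c_2\in\A(k,K)$ and $2\leq T\leq\infty$,
\begin{align}
\|\mathbf 1_\dom(c_1-c_2)\|_{-s}&\leq C\left(\delta_T+T^{-\frac2{m^2-1}}\right),\label{lip}\\
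\|c_1-c_2\|_{L^\infty(\dom)}&\leq C\left(\delta_T+T^{-\frac2{m^2-1}}\right)^{\frac{k}{k+s}}.\label{hol}
\end{align}
\end{thm}

The medium $c_2$ is not assumed to be close to $c_1$, or to agree with it near $\pr\dom$. For the exponents that occur in gas flow we obtain a statement with explicit hypotheses.

\begin{cor}
Let $m\geq2$ and $0<\theta<1$. If $k$ is large enough, depending on $n,m,\theta$, then
\begin{equation}
\|\epsilon_1-\epsilon_2\|_{L^\infty(\dom)}+\|\gamma_1-\gamma_2\|_{L^\infty(\dom)}\leq C(\dom,m,k,K)\,\delta_\infty^{\,\theta}
\end{equation}
for any two media in $\A(k,K)$, one of which has contrast at most $1+\eta(n,m)$.
\end{cor}

Some term depending on $T$ is needed in \eqref{lip}, since the middle of a large domain stays dry up to time $T$. The theorem shows that an observation time polynomial in the inverse of the noise level is enough. Both the nonlinearity and access to the whole boundary are needed as well.

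\begin{thm}\label{thm-sharp}
Fix $k$. In each of the following cases there are smooth media $c_j\neq c_j'$, converging to $(1,1)$ in $C^k(\cdom)$, such that $\delta_\infty(c_j,c_j')=O(\|c_j-c_j'\|_{L^\infty(\dom)}^N)$ for every $N$:
\begin{enumerate}
\item[(a)] $m=1$;
\item[(b)] $m>1$, and $\phi,\psi$ in \eqref{delta} are required to be supported in a fixed open set $\Gamma\subset\pr\dom$ with $\overline\Gamma\neq\pr\dom$.
\end{enumerate}
\end{thm}

Theorems \ref{thm-inverse} and \ref{thm-sharp} are proved in section \ref{inverse}. We first pass from \eqref{eq} to \eqref{ell}. We then take a dry point solution at $y$ as input, and test the flux against a solution of the linearized equation that behaves like $|x-y|^{\sigma}Y$, with $Y$ a spherical harmonic. Relative changes $a$ of $\gamma$ and $b$ of $\epsilon$ change this measurement by a multiple of
\begin{equation}
\int_\dom\big(\sigma a+(\beta+n-2)b\big)(x)\,|x-y|^{\beta+\sigma-2}\,Y\Big(\frac{x-y}{|x-y|}\Big)\dd x,
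\end{equation}
up to smoother terms and quadratic terms. As $y$ and $Y$ vary, these integrals form an elliptic pseudodifferential system. The dry point thus acts as a probe that can be moved through the interior from the boundary, at a bounded cost. Harmonics of two consecutive degrees separate $a$ from $b$.

Earlier work on this inverse problem concerns uniqueness. Besides \cite{CGN}, see \cite{CGU} for partial data in finite time with large amplitudes, \cite{Li,LZ} for nonlocal versions, \cite{CG} for doubly nonlinear equations, and \cite{LLST} for elliptic equations with fractional powers. In \cite{CGN,CGU} the problem is reduced asymptotically to a linear problem of Calder\'on type, which is exponentially unstable. For parabolic equations, logarithmic estimates from lateral data can be found in \cite{CK}, while Lipschitz estimates such as that of \cite{IY} need an interior measurement at one instant. H\"older stability has been obtained for semilinear wave equations \cite{LLPT}, where singularities propagate from the boundary. We are not aware of a previous H\"older estimate for general spatially varying coefficients of a diffusion equation from its lateral Dirichlet-to-Neumann map.

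Several of our tools come from elsewhere. Separation of variables is used for fast diffusion in \cite{CGN,CG}, where the separated solutions vanish at $t=0$. Equation \eqref{ell} is the one studied by Alt and Phillips \cite{AP}. We perturb its conical solutions in the manner of Caffarelli, Hardt and Simon \cite{CHS}, using the weighted spaces of \cite{Ko}. The passage from an elliptic, injective linearization to nonlinear stability follows the scheme of Stefanov and Uhlmann \cite{StU}. Theorem \ref{thm-sharp}(a) uses the counting argument of \cite{Ma}.

Finally, we note that the dry point property is a real restriction. Let $\gamma=1$, let $\epsilon=1$ outside a ball $B_0\Subset\dom$, and let $\epsilon\geq M$ on a smaller ball with center $x_0$. Suppose a solution $w$ of \eqref{ell} vanishes at a given $y\in\dom\setminus\overline{B_0}$. Harnack's inequality for $w+1$ and the maximum principle bound $w$ on $B_0$ independently of $M$. For large $M$, comparison with $(M/\lambda_0)^{\beta/2}|x-x_0|^\beta$ then forces a second zero at $x_0$. We do not know whether H\"older stability holds at such media.

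\section{The forward problem}\label{forward}

In this section we prove \eqref{upper} and Theorem \ref{thm-forward}, and we construct the families of solutions needed for the inverse problem.

\subsection{Dependence on the medium and on a source}\label{sec-dep}

We use the monotonicity of the PME in $H^{-1}$ (see \cite{V}). Let $u_1$ solve \eqref{eq} for $c_1$. Let $u_2$ solve it for $c_2$, with the same $\phi$ and with a bounded source $F$ on the right hand side. Assume $0\leq u_j\leq1$, and set
\[
v_j=u_j^m,\quad e=\epsilon_1u_1-\epsilon_2u_2,\quad J(t)=\la e,(-L_1)^{-1}e\ra,\quad D=\|c_1-c_2\|_{L^\infty(\dom)},
\]
where the inverse is taken with Dirichlet conditions. We have
\[
\pr_te=L_1(v_1-v_2)+\nabla\cdot((\gamma_1-\gamma_2)\nabla v_2)-F\quad\text{in }L^2((0,T);H^{-1}(\dom)),
\]
and $J(0)=0$. We pair this with $(-L_1)^{-1}e$. Since $v_1-v_2\in H^1_0(\dom)$ and $(v_1-v_2)(u_1-u_2)\geq|u_1-u_2|^{m+1}$, we get
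\begin{equation}\label{J}
J'+C^{-1}\|e\|_{L^2}^{m+1}\leq CD(1+\|\nabla v_2\|_{L^2})+C\|F\|_{L^2}J^{1/2}.
\end{equation}
Let $\psi$ be as in \eqref{delta}, supported in a time interval $I$ on which $F=0$. Extend it so that $L_1\psi=0$ at each time. Then $\int_\dom\gamma_1\nabla(v_1-v_2)\cdot\nabla\psi=0$, so the two fluxes tested against $\psi$ differ by at most
\begin{equation}\label{flux}
C\int_I\left(D\|\nabla v_2\|_{L^2}+\|e\|_{L^2}\right)\dd t.
\end{equation}

Now let $F=0$. The usual energy estimate, obtained by testing with $v_2$ minus a $C^1$ extension of $\phi^m$, gives $\int_I\|\nabla v_2\|_{L^2}^2\leq C$ whenever $|I|\leq1$. Hence the right hand side of \eqref{J} has integral at most $CD(1+|I|)$ over any interval $I$. Since $J\leq C\|e\|_{L^2}^2$, the function $J$ can increase by at most $CD$ over an interval on which it exceeds a large multiple of $D^{2/(m+1)}$. Therefore $J\leq CD^{2/(m+1)}$ at all times. By \eqref{J}, the same bound holds for $\int_I\|e\|_{L^2}^{m+1}$ when $|I|\leq1$. With \eqref{flux}, this proves \eqref{upper}.

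\subsection{Linear equations with an inverse square potential}

Write $x=r\omega$, with $\omega\in S^{n-1}$, and $\rho=\log r$. The linearization of $\Delta W=\lambda_0W^q$ at $W=r^\beta$ is
\[
P_0=\Delta-\mu r^{-2},\qquad\mu=q\lambda_0.
\]
If $Y(\omega)$ is a spherical harmonic of degree $\ell$, then $P_0(r^{\sigma_\ell}Y)=0$ for
\begin{equation}\label{sigma}
\sigma_\ell=-\tfrac{n-2}2+\sqrt{\left(\ell+\tfrac{n-2}2\right)^2+\mu}.
\end{equation}
The sequence $\sigma_\ell$ is increasing, and $\sigma_\ell-\ell$ decreases strictly to $0$.

After a Fourier transform in $\rho$ and an expansion in spherical harmonics, $r^{2-\tau}P_0r^\tau$ becomes multiplication by
\begin{equation}\label{symbol}
(\tau+i\xi-\sigma_\ell)(\tau+i\xi+\sigma_\ell+n-2).
\end{equation}
Let $L^2_\tau=r^\tau L^2(\dd\rho\dd\omega)$. If $\tau>0$ is not one of the $\sigma_\ell$, then \eqref{symbol} has modulus at least $C_\tau^{-1}(1+\xi^2+\ell^2)$, so $P_0$ has a bounded inverse $G_\tau:L^2_{\tau-2}\to L^2_\tau$. For large $\tau\in\mathbb N+\frac12$ the first factor has modulus at least $\frac14$, so $\|G_\tau\|\leq4/\tau$.

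On a bounded open set $B\ni0$ we use the spaces $X_\tau\subset C^1(B\setminus\{0\})$ and $X_\tau'$ with norms
\[
\|z\|_{X_\tau}=\sup r^{-\tau}(|z|+r|\nabla z|),\qquad\|F\|_{X'_\tau}=\|r^{2-\tau}F\|_{L^\infty(B)}.
\]

\begin{lem}\label{lem-G}
Let $P=P_0+\nabla\log\gamma\cdot\nabla-V$, with $|V|\leq Cr^{\kappa-2}$ in $B$ for some $0<\kappa\leq1$. For $0<\tau'<\tau$ there is a bounded linear map $G:X'_\tau\to X_{\tau'}$ such that $PGF=F$ in $B\setminus\{0\}$.
\end{lem}

\begin{proof}
Conjugation by $\gamma^{1/2}$ removes the first order term and adds a bounded function to $V$. Extend $V$ and $F$ by zero. For $0\leq\kappa'\leq\kappa$, multiplication by $V$ maps $L^2_t$ to $L^2_{t+\kappa'-2}$, with norm at most a constant $C_V$ independent of $t$.

Choose $\tau_0\in(\tau',\tau)$ and $\tau_1,\tau_2,\ldots$, all different from the $\sigma_\ell$, with $0\leq\tau_{j+1}-\tau_j\leq\kappa$. We arrange that $\tau_j$ is eventually equal to a half-integer $\tau_*$ with $C_V\|G_{\tau_*}\|\leq\frac12$. Set $z_0=G_{\tau_0}F$ and $z_{j+1}=G_{\tau_{j+1}}(Vz_j)$. The series $z=\sum z_j$ converges in $L^2_{\tau_0}$ on bounded sets, and $(P_0-V)z=F$ in $\R^n\setminus\{0\}$. Interior $W^{2,p}$ estimates, $p>n$, on rescaled dyadic annuli give $\|z\|_{X_{\tau'}}\leq C\|F\|_{X'_\tau}$.
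\end{proof}

No boundary condition is imposed in this lemma. That freedom is what allows arbitrarily fast decay at the origin.

\subsection{Perturbation of dry point solutions}

The linearization of \eqref{ell} at $w$ is
\begin{equation}\label{lin}
L\psi=q\epsilon w^{q-1}\psi.
\end{equation}

\begin{prop}\label{prop-family}
Suppose $c\in\A(k,K)$ has a dry point solution at $y_0\in\cdom$. Fix finitely many spherical harmonics $Y$ of degrees $\ell\geq2$. There are $0<\kappa\leq\frac14$ and a neighborhood $B$ of $\cdom-y_0$ such that the following holds for all $y$ near $y_0$ and all $\tilde c\in\A(k,K)$ near $c$ in $C^1_{loc}$.

There are functions $W_y\geq C^{-1}r^\beta$ and $\psi_{y,Y}$ on $B$ such that $A_{\tilde c}(y)W_y(x-y)$ and $\psi_{y,Y}(x-y)$ solve \eqref{ell} and \eqref{lin} for the medium $\tilde c$. For $|\alpha|\leq k$ they satisfy
\begin{gather}
|\pr^\alpha(W_y-r^\beta)|\leq Cr^{\beta+\kappa-|\alpha|},\qquad|\pr^\alpha(\psi_{y,Y}-r^{\sigma_\ell}Y)|\leq Cr^{\sigma_\ell+\kappa-|\alpha|},\label{conormal}\\[5pt]
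\|W_y-W_{y'}\|_{X_{\beta+\kappa}}+\|\psi_{y,Y}-\psi_{y',Y}\|_{X_{\sigma_\ell+\kappa}}\leq C|y-y'|.\label{lipy}
\end{gather}
The constant $C$ is independent of $y$, $y'$ and $\tilde c$.
\end{prop}

\begin{proof}
After translating $y$ to the origin and dividing by $A_{\tilde c}(y)$, equation \eqref{ell} reads
\begin{equation}\label{W}
\Delta W+E\cdot\nabla W=\lambda_0pW^q,\qquad E=\nabla\log\tilde\gamma(y+\cdot),\quad p=\frac{(\tilde\epsilon/\tilde\gamma)(y+\cdot)}{(\tilde\epsilon/\tilde\gamma)(y)}.
\end{equation}
We regard $(E,p-1)$ as a parameter in $L^\infty\times rL^\infty$. It is a Lipschitz function of $y$, and it is close to the value $(E_*,p_*-1)$ that belongs to $(c,y_0)$. Let $W_*$ be the given solution for that value.

Shrinking its domain $B$ and taking $\kappa$ small, we have $W_*\geq C^{-1}r^\beta$ and, by interior estimates, $W_*-r^\beta\in X_{\beta+2\kappa}$. Lemma \ref{lem-G} therefore applies to $P_*=\Delta+E_*\cdot\nabla-\mu p_*W_*^{q-1}$. Let $G:X'_{\beta+4\kappa}\to X_{\beta+2\kappa}$ be a right inverse. Then $W=W_*+z$ solves \eqref{W} if
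\[
z=G\left[(E_*-E)\cdot\nabla W+\lambda_0(p-p_*)W^q+\lambda_0p_*\big(W^q-W_*^q-qW_*^{q-1}z\big)\right].
\]
Expand $W^q$ in powers of $z/W_*=O(r^{2\kappa})$, and recall that $\beta q=\beta-2$ and $4\kappa\leq1$. We see that the bracket is a smooth function of the parameter and of small $z\in X_{\beta+2\kappa}$, with values in $X'_{\beta+4\kappa}$. At the base point it vanishes together with its derivative in $z$. The implicit function theorem gives a small solution $z$ that depends smoothly on the parameter. This defines $W_y$.

Next let $P=\Delta+E\cdot\nabla-\mu pW^{q-1}$ and $\sigma=\sigma_\ell$. Both the operator $P-P_*:X_{\sigma+\kappa}\to X'_{\sigma+2\kappa}$ and the function $P(r^\sigma Y)=(P-P_0)(r^\sigma Y)\in X'_{\sigma+2\kappa}$ depend smoothly on the parameter. Let $G':X'_{\sigma+2\kappa}\to X_{\sigma+\kappa}$ be a right inverse of $P_*$. Then $PG'=I+(P-P_*)G'$ is invertible near the base point, and we set
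\[
\psi_{y,Y}=r^\sigma Y-G'(PG')^{-1}P(r^\sigma Y).
\]

We now have \eqref{lipy}, and \eqref{conormal} for $|\alpha|\leq1$. Both functions are $C^1$ across the origin, so the equations hold weakly there too. On a dyadic annulus rescaled to unit size, the rescaled $W$ is bounded above and below, and the rescaled coefficients differ from those of $\Delta W=\lambda_0W^q$ by $O(r)$ in $W^{k-1,\infty}$. Schauder estimates for $W_y-r^\beta$, and then for $\psi_{y,Y}-r^\sigma Y$, give the rest of \eqref{conormal} on a slightly smaller $B$.
\end{proof}

The existence of $W_y$ used only the closeness of $\tilde c$ to $c$ in $C^1$. Since $\cdom$ is compact, Theorem \ref{thm-forward}(c) follows.

\subsection{Media of small contrast}

We now prove Theorem \ref{thm-forward}(a). By \eqref{sigma}, $\sigma_\ell=\beta$ if and only if $\ell(\ell+n-2)=2(\beta+n-2)$. For $m\geq2$ we have $2<\beta\leq4$. The right hand side then lies strictly between the values $2n$ and $3n+3$ that the left hand side takes at $\ell=2$ and $\ell=3$. So there is $\kappa=\kappa(n,m)\in(0,\frac12)$ such that $[\beta-2\kappa,\beta+2\kappa]$ contains no $\sigma_\ell$. This is the only use we make of $m\geq2$.

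Fix $p>n$, let $U=\{1<|x|<2\}$, and define on $\R^n\setminus\{0\}$ the norms
\[
\|z\|_{Z_\tau}=\sup_{\lambda>0}\lambda^{-\tau}\|z(\lambda\cdot)\|_{W^{1,p}(U)},\qquad\|F\|_{Z'_\tau}=\sup_{\lambda>0}\lambda^{2-\tau}\|F(\lambda\cdot)\|_{W^{-1,p}(U)}.
\]
By \eqref{symbol}, for $|\tau-\beta|\leq2\kappa$ the operator $G_\tau$ is bounded between the weighted $H^{-1}$ and $H^1$ spaces of the cylinder. On compactly supported data it does not depend on $\tau$, as a shift of contour in $\xi$ shows. Suppose $F$ is supported where $r\sim\lambda$ and $F(\lambda\cdot)$ has $W^{-1,p}$ norm $\lambda^{-2}$. Local elliptic estimates then give
\[
\|(G_\beta F)(\lambda'\cdot)\|_{W^{1,p}(U)}\leq C\min_\pm(\lambda'/\lambda)^{\beta\pm2\kappa}.
\]
Summing over a dyadic partition of unity, we obtain a single right inverse $G$ of $P_0$ that is bounded from $Z'_\tau$ to $Z_\tau$ for both $\tau=\beta$ and $\tau=\beta+\kappa$.

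Truncate $\epsilon$ and $\gamma$ from above and below, without changing them near $\cdom$, so that they are Lipschitz and have contrast at most $1+2\eta$ on $\R^n$. Move $y$ to the origin and divide each coefficient by its value there. We must solve $LW=\lambda_0\epsilon W^q$. For $W=r^\beta+z$ this is $P_0z=\mathcal F(z)$, where
\[
\mathcal F(z)=\nabla\cdot\big((1-\gamma)\nabla W\big)+\lambda_0(\epsilon-1)W^q+\lambda_0\big(W^q-r^{\beta-2}-qr^{-2}z\big).
\]
On the ball $\|z\|_{Z_\beta}\leq\eta^{1/2}$ we have $|z|\leq C\eta^{1/2}r^\beta$. Hence, for small $\eta$,
\[
\|\mathcal F(0)\|_{Z'_\beta}\leq C\eta,\qquad\|\mathcal F(z)-\mathcal F(z')\|_{Z'_\tau}\leq C\eta^{1/2}\|z-z'\|_{Z_\tau},\quad\tau=\beta,\ \beta+\kappa,
\]
with $C=C(n,m)$. If $\eta=\eta(n,m)$ is small, the iterates $z_0=0$, $z_{j+1}=G\mathcal F(z_j)$ stay in the ball and converge in $Z_\beta$. The limit gives a solution $W\geq r^\beta/2$.

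Moreover, $|\gamma-1|+|\epsilon-1|\leq C_K\min(1,r)\leq C_Kr^\kappa$. So $z_1$ belongs to $Z_{\beta+\kappa}$, although its norm there may be large. The contraction estimate for $\tau=\beta+\kappa$ shows that the iterates converge in that space too. Thus $W=r^\beta+O(r^{\beta+\kappa})$. The singularity at the origin is removable, and $A_c(y)W$ is a dry point solution.

\subsection{Simple media}

Here we prove Theorem \ref{thm-forward}(b), with $\hbar=1/\beta$ as a small parameter. Let $g=(\epsilon/\gamma)\dd x^2$ be simple on $\overline{\dom'}$, and take an open set $B$ with $\dom\Subset B\Subset\dom'$. We use normal coordinates $x=r\omega$ centered at $y\in\cdom$, in which $\dom'$ is star-shaped. All constants will be uniform in $y$.

The operator $\mathcal L=\epsilon^{-1}L$ is $\Delta_g$ plus a smooth vector field. So $r^2\mathcal L\log r=n-2+f$, where $f$ is smooth and $f(0)=0$. The function $w=\lambda_0^{-\beta/2}(re^\Phi)^\beta$ solves \eqref{ell} exactly when
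\begin{equation}\label{phase}
\mathcal F(\Phi):=\hbar r^2\mathcal L\Phi+2r\pr_r\Phi+r^2|\nabla\Phi|_g^2+(1+\hbar(n-2))(1-e^{-2\Phi})+\hbar f=0.
\end{equation}
In the original coordinates $r=\sqrt{\epsilon(y)/\gamma(y)}\,|x-y|+O(|x-y|^2)$. It is therefore enough to find a solution $\Phi\in X_1$ on $B$.

Inserting $\Phi=\sum_{j=1}^{2n}\hbar^j\Phi_j$ in \eqref{phase} gives equations $2(r\pr_r+1)\Phi_j=f_j$. Here $f_j$ is smooth, vanishes at $0$, and is determined by the preceding terms. We take $\Phi_j(x)=\frac12\int_0^1f_j(tx)\dd t$. The residual is $O(\hbar^{2n+1})$ in $C^2$ and vanishes at $0$. Adding a linear function $l$ to $\Phi$ changes the linear part of the residual by $(4+2\hbar(n-2))l$, so that part can be removed. We obtain $\Phi_*$, of size $O(\hbar)$ with all derivatives, such that
\begin{equation}\label{residual}
\Phi_*(0)=0,\qquad|\mathcal F(\Phi_*)|\leq C\hbar^{2n+1}r^2.
\end{equation}

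We invert $Q=\mathcal F'(\Phi_*)$ by a Carleman estimate of the kind used for backward uniqueness. In the variables $(\rho,\omega)$, let $\mathcal R$ stand for any first order operator whose coefficients are $O(\hbar r)$ with all derivatives. Then
\[
Q=\hbar(\pr_\rho^2+\Delta_\rho)+\alpha_1\pr_\rho+\alpha_0+\mathcal R.
\]
Here $\alpha_0,\alpha_1=2+O(\hbar)$ are constants. The operator $\Delta_\rho$ is a uniformly elliptic divergence form operator in $\omega$, symmetric for $\dd\omega$, and the $\rho$ derivatives of its coefficients are $O(r^2)$.

Let $\varpi=e^{Mr}-1$, and choose $\Psi(\rho)$ with $\Psi'=\frac54+\varpi$. Then $e^\Psi$ is comparable to $r^{5/4}$, and $\pr_\rho\varpi=Mr(1+\varpi)$. With adjoints and norms taken in $L^2(\dd\rho\dd\omega)$,
\[
e^\Psi Q^*e^{-\Psi}=S-\alpha\pr_\rho+\mathcal R,\qquad S=\hbar(\pr_\rho^2+\Delta_\rho)+\alpha'+2\varpi.
\]
The constants $\alpha=2+O(\hbar)$ and $\alpha'=O(1)$ do not depend on $M$, but $\mathcal R$ now does. Let $u\in C_0^\infty(\dom'\setminus\{0\})$, and let $\nabla$ be the gradient on the cylinder. Integration by parts in $\la Su,\pr_\rho u\ra$ and in $\la Su,ru\ra$ gives
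\begin{gather*}
\|(S-\alpha\pr_\rho)u\|^2\geq\|Su\|^2+2\alpha M\int r(1+\varpi)u^2-C\hbar\int r|\nabla u|^2,\\
\hbar\int r|\nabla u|^2\leq C\|Su\|\,\|ru\|+C\int r(1+\varpi)u^2,
\end{gather*}
with $C$ independent of $M$. Fixing $M$ large, we obtain
\[
\|(S-\alpha\pr_\rho)u\|^2\geq\int r\left(u^2+\hbar|\nabla u|^2\right).
\]
For small $\hbar$ this absorbs $\|\mathcal Ru\|^2\leq C\hbar^2\int r(u^2+|\nabla u|^2)$. Hence $\|r^{7/4}u\|\leq C\|r^{5/4}Q^*u\|$.

By the Riesz representation theorem, $Q$ has a linear right inverse $G$ with $\|r^{-5/4}GF\|\leq C\|r^{-7/4}F\|$. Extend $F\in r^2L^\infty(B)$ by zero and apply interior estimates on balls of radius $\hbar$ in the cylinder. This shows that $G:r^2L^\infty(B)\to X_1$ has norm at most $C\hbar^{-n/2-1}\leq C\hbar^{-n}$.

The remainder $\mathcal Q(z)=\mathcal F(\Phi_*+z)-\mathcal F(\Phi_*)-Qz$ contains no second derivatives. On the unit ball of $X_1$ it satisfies
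\[
|\mathcal Q(z)-\mathcal Q(z')|\leq Cr^2(\|z\|_{X_1}+\|z'\|_{X_1})\|z-z'\|_{X_1}.
\]
By \eqref{residual}, for small $\hbar$ the map $z\mapsto-G(\mathcal F(\Phi_*)+\mathcal Q(z))$ is a contraction of a ball of radius $C\hbar^{n+1}$ in $X_1$. Its fixed point gives a solution $\Phi_*+z$ of \eqref{phase}. This completes the proof of Theorem \ref{thm-forward}.

\section{The inverse problem}\label{inverse}

We first fix the numbers in Theorem \ref{thm-inverse}. Since $\sigma_j-j$ decreases strictly to $0$, there is an integer $\ell\geq\beta+2$ such that
\begin{equation}\label{nonint}
\beta+\sigma_j-j\notin\mathbb Z,\qquad j=\ell,\ \ell+1.
\end{equation}
Let $t_j=\beta+\sigma_j+n-2$ and $s=t_{\ell+1}$. Then $0<s-t_\ell<1$. Choose $\vartheta\in(s-t_\ell,1)$, an integer $N>s+1$, and $k_0\geq N+n+5$ with $N\leq(1-\vartheta)(k_0-1)$. We assume $k\geq k_0$ and write
\[
d_T=\delta_T+T^{-\frac2{m^2-1}}.
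\]

\subsection{Reformulation as an elliptic problem}

For $0\leq g\in C^1(\pr\dom)$, equation \eqref{ell} has a unique solution $w\in H^1(\dom)$ with trace $g$. It minimizes the strictly convex functional
\begin{equation}\label{energy}
\int_\dom\left(\frac\gamma2|\nabla w|^2+\frac\epsilon{q+1}|w|^{q+1}\right)\dd x,
\end{equation}
satisfies $0\leq w\leq\max g$, and depends continuously in $H^1$ on $g$ and $c$. Define
\[
\la\mathcal N_cg,f|_{\pr\dom}\ra=\int_\dom(\gamma\nabla w\cdot\nabla f+\epsilon w^qf)\dd x,\qquad f\in H^1(\dom).
\]

\begin{lem}\label{lem-red}
If $g\geq0$ and $\|g\|_{C^1(\pr\dom)},\|f\|_{C^1(\pr\dom)}\leq R$, then
\[
|\la\mathcal N_{c_1}g-\mathcal N_{c_2}g,f\ra|\leq C_Rd_T.
\]
\end{lem}

\begin{proof}
By passing to limits, we may assume that $T$ is finite and that $g$ is smooth and positive. Let $0\leq\chi(t)\leq1$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\geq1$. Let
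\[
\alpha(t)=\big(M+(m-1)(T-t)\big)^{-\frac1{m-1}},
\]
so that $\alpha'=\alpha^m$. For $M$ large, depending on $R$ but not on $T$, the datum $\phi=\chi\alpha g^q$ is allowed in \eqref{delta}.

Let $c$ be either medium, and let $u$ and $w$ be the solutions with data $\phi$ and $g$. The function $\chi\alpha w^q$ has the same initial and boundary values as $u$. It solves the PME with the source
\[
F=\epsilon w^q\big(\chi'\alpha+(\chi-\chi^m)\alpha^m\big),
\]
which vanishes for $t\geq1$ and is $O(T^{-1/(m-1)})$. Apply \eqref{J} to these two functions, with $D=0$. We get first $J\leq CT^{-2/(m-1)}$, and then $\int_0^T\|e\|_{L^2}^{m+1}\dd t\leq CT^{-2/(m-1)}$.

Let $\zeta\geq0$ be a translate of a fixed bump function, supported in $(T-1,T)$. By \eqref{flux},
\[
\la\Lambda_c\phi,\zeta f\ra=\la\mathcal N_cg,f\ra\int\zeta\alpha^m\dd t+O\big(T^{-\frac2{m^2-1}}\big).
\]
The integral is positive and independent of $T$. Subtracting the identities for $c_1$ and $c_2$ proves the lemma.
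\end{proof}

We also need the uniqueness argument of \cite{CGN}, in the following form.

\begin{lem}\label{lem-uniq}
If $c,c'\in\A$ and $\mathcal N_c=\mathcal N_{c'}$, then $c=c'$ in $\dom$.
\end{lem}

\begin{proof}
The minimum of \eqref{energy} is $\mathcal E(g)=\int_0^1\la\mathcal N_c(tg),g\ra\dd t$, so it is the same for both media. Let $LH=0$ and $H|_{\pr\dom}=g>0$. By convexity, replacing $\lambda H$ with $\lambda H+z$, $z\in H^1_0(\dom)$, changes \eqref{energy} by at least $\int(\frac\gamma2|\nabla z|^2+\epsilon\lambda^qH^qz)\geq-C\lambda^{2q}$. Hence, as $\lambda\to\infty$,
\[
\mathcal E(\lambda g)=\frac{\lambda^2}2\int_\dom\gamma|\nabla H|^2\dd x+\frac{\lambda^{q+1}}{q+1}\int_\dom\epsilon H^{q+1}\dd x+O(\lambda^{2q}).
\]
The first term gives the Dirichlet-to-Neumann map of $L$. This map determines a $C^2$ conductivity \cite{SU,Na}, so $\gamma=\gamma'$. In the second term replace $H$ by $1+tH+t'H'$ and differentiate in $t$ and $t'$ at $0$. We get $\int_\dom(\epsilon-\epsilon')HH'\dd x=0$ for all solutions $H,H'$ of $LH=0$. Such products span a dense subspace of $L^2(\dom)$ \cite{SU}, so $\epsilon=\epsilon'$.
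\end{proof}

\subsection{Linearization with respect to the coefficients}

A {\it test pair of size $R$} for $c$ consists of weak solutions $w$ of \eqref{ell} and $\psi$ of \eqref{lin} in $\dom$, such that $w$ has at most one zero and
\[
\|w\|_{C^1(\cdom)}\leq R,\qquad\|\psi\|_{C^1(\cdom)}\leq R,\qquad|\psi|\leq Rw^{2-q}.
\]
For a pair $h=(a,b)$ of bounded functions vanishing outside $\dom$, let
\begin{equation}\label{B}
\mathcal B_c(h;w,\psi)=\int(a\gamma\nabla w\cdot\nabla\psi+b\epsilon w^q\psi)\dd x,
\end{equation}
and let $[h]_{c,R}$ be the supremum of $|\mathcal B_c(h;w,\psi)|$ over test pairs of size $R$.

\begin{lem}\label{lem-lin}
Let $h=\mathbf 1_\dom(\gamma_2/\gamma_1-1,\ \epsilon_2/\epsilon_1-1)$. Then
\begin{equation}\label{quad}
[h]_{c_1,R}\leq C_R\left(d_T+\|h\|_{L^\infty}^2\right),\qquad\|h\|_{L^\infty}\leq C\|h\|_{-s}^{\frac k{k+s}}.
\end{equation}
\end{lem}

\begin{proof}
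Let $(w,\psi)$ be a test pair for $c_1$ and let $g=w|_{\pr\dom}$. Let $\tilde w=w+z\geq0$ be the solution for $c_2$ with trace $g$. Testing the difference of the equations with $z$ gives
\[
\int_\dom\big(\gamma_2|\nabla z|^2+\epsilon_2(\tilde w^q-w^q)z\big)\dd x=-\mathcal B_{c_1}(h;w,z),
\]
so $\|z\|_{H^1}\leq C_R\|h\|_{L^\infty}$. Using \eqref{lin} tested with $z$, we find
\begin{multline*}
\la\mathcal N_{c_2}g-\mathcal N_{c_1}g,\psi\ra-\mathcal B_{c_1}(h;w,\psi)\\
=\int_\dom\Big(a\gamma_1\nabla z\cdot\nabla\psi+b\epsilon_1(\tilde w^q-w^q)\psi+\epsilon_1(\tilde w^q-w^q-qw^{q-1}z)\psi\Big)\dd x.
\end{multline*}
For all $w>0$ and $\tilde w\geq0$ we have
\[
|\tilde w^q-w^q|\leq w^{q-1}|z|,\qquad|\tilde w^q-w^q-qw^{q-1}z|\leq Cw^{q-2}z^2.
\]
Since $|\psi|\leq Rw^{2-q}$, the last integral is $O(\|h\|_{L^\infty}^2)$. No information about the zero set of $\tilde w$ is needed. The first inequality now follows from Lemma \ref{lem-red}.

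For the second, let $x\in\dom$. Take $\zeta\in C_0^\infty$, supported in a fixed truncated cone, with integral 1 and vanishing moments of orders $1,\ldots,k-1$. By the interior cone condition we can rotate it so that $\zeta_\lambda=\lambda^{-n}\zeta((\cdot-x)/\lambda)$ is supported in $\dom$ for $0<\lambda\leq1$. Then
\[
|h(x)|\leq|\la h,\zeta_\lambda\ra|+C\lambda^k\leq C\lambda^{-s}\|h\|_{-s}+C\lambda^k,
\]
and we optimize in $\lambda$.
\end{proof}

\subsection{Dry points and the determination of high frequencies}

We will use the fact that multiplication by a function in $C^\vartheta_*$ is bounded on $C_*^{-\tau}$ when $0\leq\tau<\vartheta$. It follows from the paraproduct estimates in \cite[Section 2.8]{BCD}.

\begin{lem}\label{lem-kernel}
Let $0<t'<t<N$ and $0\leq\tau<\vartheta$. Suppose $\mathcal R(y,z)$ vanishes for large $|z|$ and
\[
\|\pr_z^\alpha\mathcal R(\cdot,z)\|_{C^\vartheta(\R^n)}\leq C|z|^{t-n-|\alpha|},\qquad|\alpha|\leq N.
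\]
Then $\mathcal Tf(y)=\int\mathcal R(y,z)f(y+z)\dd z$ satisfies $\|\mathcal Tf\|_{-\tau}\leq C\|f\|_{-\tau-t'}$ for $f\in L^\infty$.
\end{lem}

\begin{proof}
Let $\tilde\Delta_j$ be enlarged projections with $\tilde\Delta_j\Delta_j=\Delta_j$, acting on $\mathcal R$ in the variable $z$. Split $\mathcal R$ smoothly at $|z|\sim2^{-j}$. In $L^1(\dd z;C^\vartheta)$ the inner part has norm $O(2^{-jt})$, and the derivatives of order $N$ of the outer part have norm $O(2^{j(N-t)})$. So $\tilde\Delta_j\mathcal R$ has norm $O(2^{-jt})$ in that space. By the multiplication property and translation invariance,
\[
\|\mathcal T\Delta_jf\|_{-\tau}\leq C\|\Delta_jf\|_{-\tau}\int\|\tilde\Delta_j\mathcal R(\cdot,z)\|_{C^\vartheta}\dd z\leq C2^{-j(t-t')}\|f\|_{-\tau-t'}.
\]
Summing over $j$ gives the result.
\end{proof}

The next estimate is the central step of the proof.

\begin{prop}\label{prop-high}
Let $c\in\A$ have the dry point property. There are $R,C>0$ and $0<\kappa\leq\frac14$ such that, for all $\tilde c\in\A$ near $c$ and all bounded $h=(a,b)$ vanishing outside $\dom$,
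\begin{equation}\label{high}
\|h\|_{-s}\leq C[h]_{\tilde c,R}+C\|h\|_{-s-\kappa/2}.
\end{equation}
\end{prop}

\begin{proof}
For $j=\ell,\ell+1$, let $Y$ run through a real orthonormal basis of the harmonics of degree $j$, and set
\[
h_j=\sigma_ja+(\beta+n-2)b.
\]
Cover $\cdom$ by finitely many small balls $U_i$ on which Proposition \ref{prop-family} provides families $W_y$ and $\psi_{y,Y}$, defined on sets $B_i$, with a common $\kappa$. We may assume that some $\chi_i\in C_0^\infty(B_i)$ equals 1 near $0$ and on $\cdom-y$ for all $y\in U_i$. Choose $\zeta_i\in C_0^\infty(U_i)$ with $\sum\zeta_i=1$ near $\cdom$. Finally, take $\chi\in C_0^\infty$, equal to 1 near $0$, with support so small that
\[
\mathcal S_Yh_j(y)=\int\chi(z)|z|^{t_j-n}Y(z/|z|)\,h_j(y+z)\dd z
\]
vanishes outside the set where $\sum\zeta_i=1$.

For $y\in U_i$, let $w=A_{\tilde c}(y)W_y(\cdot-y)$ and $\psi=\psi_{y,Y}(\cdot-y)$. These form a test pair of uniformly bounded size $R$, since $w^{2-q}$ is comparable to $|x-y|^{\beta+2}$ and $\sigma_j\geq\beta+2$. Using $A_{\tilde c}^{q-1}=\lambda_0\tilde\gamma/\tilde\epsilon$, we can write
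\[
\frac{\mathcal B_{\tilde c}(h;w,\psi)}{\beta\tilde\gamma(y)A_{\tilde c}(y)}=\int\mathcal M_i(y,z)\cdot h(y+z)\dd z,
\]
where
\[
\mathcal M_i(y,z)=\chi_i(z)\left(\frac{\tilde\gamma(y+z)}{\beta\tilde\gamma(y)}\nabla W_y\cdot\nabla\psi_{y,Y},\ \ (\beta+n-2)\frac{\tilde\epsilon(y+z)}{\tilde\epsilon(y)}W_y^q\psi_{y,Y}\right).
\]
Subtract the leading term, and let
\[
\mathcal R_i(y,z)=\mathcal M_i(y,z)-(\sigma_j,\ \beta+n-2)\,\chi(z)|z|^{t_j-n}Y(z/|z|).
\]
By \eqref{conormal} and \eqref{lipy},
\begin{gather*}
|\pr_z^\alpha\mathcal R_i(y,z)|\leq C|z|^{t_j+\kappa-n-|\alpha|},\qquad|\alpha|\leq k-1,\\
|\mathcal R_i(y,z)-\mathcal R_i(y',z)|\leq C|y-y'|\,|z|^{t_j+\kappa-n}.
\end{gather*}
We interpolate between these bounds on dyadic annuli. As $N\leq(1-\vartheta)(k-1)$, the kernel $\sum\zeta_i(y)\mathcal R_i(y,z)$ satisfies the hypothesis of Lemma \ref{lem-kernel} with $t=t_j+\kappa$. Let $\mathcal T_Y$ be the corresponding operator. Summing over the partition of unity, we have
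\[
\|\mathcal S_Yh_j+\mathcal T_Yh\|_{L^\infty(\R^n)}\leq C[h]_{\tilde c,R}.
\]
Lemma \ref{lem-kernel}, with $\tau=s-t_j\in[0,\vartheta)$ and $t'=t_j+\kappa/2$, now gives
\begin{equation}\label{SY}
\|\mathcal S_Yh_j\|_{t_j-s}\leq C[h]_{\tilde c,R}+C\|h\|_{-s-\kappa/2}.
\end{equation}

It remains to invert the convolution operators $\mathcal S_Y$. For $t>0$, the Fourier transform of $|z|^{t-n}Y(z/|z|)$ away from the origin is
\[
(-i)^j2^t\pi^{n/2}\,\frac{\Gamma(\frac{j+t}2)}{\Gamma(\frac{j+n-t}2)}\,|\xi|^{-t}\,Y(\xi/|\xi|).
\]
For $t<n$ see \cite[Chapter III, \S3]{St}; the general case follows by analytic continuation. At $t=t_j$ the constant is not zero, because $j+n-t_j\notin\mathbb Z$ by \eqref{nonint}. The cutoff $\chi$ changes the transform, for $|\xi|\geq1$, only by a Schwartz function. Since $\sum_YY^2$ is a positive constant on the sphere, the system $(\mathcal S_Y)_Y$ has a left parametrix consisting of Fourier multipliers of order $t_j$. Therefore
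\[
\|h_j\|_{-s}\leq C\sum_Y\|\mathcal S_Yh_j\|_{t_j-s}+C\|h_j\|_{-s-1}.
\]
As $\sigma_\ell\neq\sigma_{\ell+1}$, both $a$ and $b$ are constant linear combinations of $h_\ell$ and $h_{\ell+1}$. Together with \eqref{SY}, this proves \eqref{high}.
\end{proof}

\subsection{Large solutions and the determination of $\gamma$ and $\epsilon$}

We now prove Theorem \ref{thm-inverse}. It is enough to show that $\|h\|_{-s}\leq Cd_T$, with $h$ as in Lemma \ref{lem-lin}. Indeed, \eqref{hol} then follows from \eqref{quad}, and \eqref{lip} follows because multiplication by $\gamma_1$ or $\epsilon_1$ is bounded on $C_*^{-s}$.

Suppose the estimate fails. Then there are $c_1^i\in\mathcal K$, $c_2^i\in\A$ and $T_i$, with relative differences $h^i\neq0$, such that $d_{T_i}/\|h^i\|_{-s}\to0$. In particular $d_{T_i}\to0$. We may assume $c_1^i\to c\in\mathcal K$ and $c_2^i\to c'\in\A$. Lemma \ref{lem-red} gives $\mathcal N_c=\mathcal N_{c'}$, so $c=c'$ in $\dom$ by Lemma \ref{lem-uniq}. Thus $h^i\to0$ uniformly.

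Since $2k/(k+s)>1$, the second inequality in \eqref{quad} gives $\|h^i\|_{L^\infty}^2=o(\|h^i\|_{-s})$. By the first one, the normalized pairs $\hat h^i=h^i/\|h^i\|_{-s}$ satisfy
\begin{equation}\label{null}
[\hat h^i]_{c_1^i,R}\to0\quad\text{for every }R.
\end{equation}
They are supported in $\cdom$ and bounded in $C_*^{-s}$. A subsequence therefore converges in $C_*^{-s-\kappa/2}$ to a pair of distributions $(a,b)$, of order at most $N$, supported in $\cdom$. By Proposition \ref{prop-high}, $(a,b)\neq0$. We will reach a contradiction by using solutions without zeros.

Let $B\supset\cdom$ be a ball, and let $L$ be the operator of the limit medium $c=(\epsilon,\gamma)$. Let $H\geq1$ and $H'$ solve $LH=LH'=0$ near $\overline B$. For any medium in $\A$, solve \eqref{ell} in $B$ with $w=\lambda H$ on $\pr B$, and then \eqref{lin} with $\psi=H'$ on $\pr B$. The equation for $w/\lambda$ has a right hand side of size $O(\lambda^{q-1})$. So $w\geq\lambda/2$ for large $\lambda$, uniformly over $\A$.

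For fixed large $\lambda$, the pairs $(w,\psi)$ of the media $c_1^i$ are thus test pairs of bounded size. By Schauder estimates and uniqueness, they converge in $C^k_{loc}(B)$ to the pair $(w_\lambda,\psi_\lambda)$ of the medium $c$. Passing to the limit in \eqref{null} gives
\begin{equation}\label{limit}
\la a,\gamma\nabla w_\lambda\cdot\nabla\psi_\lambda\ra+\la b,\epsilon w_\lambda^q\psi_\lambda\ra=0.
\end{equation}
As $\lambda\to\infty$ we have $w_\lambda/\lambda\to H$ and $\psi_\lambda\to H'$ in $C^k_{loc}(B)$. Dividing \eqref{limit} by $\lambda$, we obtain
\[
\la La,HH'\ra=2\la a,\gamma\nabla H\cdot\nabla H'\ra=0.
\]
By linearity this holds for all complex solutions $H$ and $H'$.

For large $\zeta\in\mathbb C^n$ with $\zeta\cdot\zeta=0$ there are solutions $\gamma^{-1/2}e^{\zeta\cdot x}(1+r_\zeta)$ with $\|r_\zeta\|_{H^{k-2}(B)}=O(|\zeta|^{-1})$ \cite{SU}. As $n\geq3$, for each $\xi\in\R^n$ we can let $\zeta,\zeta'\to\infty$ with $\zeta+\zeta'=i\xi$. The products then converge to $\gamma^{-1}e^{i\xi\cdot x}$ in $C^{N+2}(\overline B)$. So a compactly supported distribution in $B$, of order at most $N+2$, that annihilates all products $HH'$ must vanish. Hence $La=0$. Every smooth function on $\overline B$ equals $Lv$ for some $v\in C^k(\overline B)$, so $a=0$.

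Now divide \eqref{limit} by $\lambda^q$ to get $\la b,\epsilon H^qH'\ra=0$. Replacing $H$ by $2+tH$ and differentiating at $t=0$ gives $\la\epsilon b,HH'\ra=0$ for all solutions. Hence $b=0$. This contradiction proves Theorem \ref{thm-inverse}.

The corollary follows from Theorems \ref{thm-forward}(a) and \ref{thm-inverse}, because the media of contrast at most $1+\eta$ form a compact subset of $\A$.

\subsection{Instability for the heat equation and for partial data}

We finish with the proof of Theorem \ref{thm-sharp}. For (a), let $\gamma=1$ and $\epsilon=1+b$, where $|b|\leq\frac12$ and $b$ is supported in a fixed ball $B_0\Subset\dom$. The operator $\Lambda_{(1+b,1)}-\Lambda_{(1,1)}$ is a convolution in time with a kernel $K_b(t,x,x')$. By Green's formula, its Fourier transform in $t$ is
\[
i\tau\int_{B_0}b\,p_{\tau,x}\Big(p_{\tau,x'}-i\tau\big(i\tau(1+b)-\Delta\big)^{-1}(b\,p_{\tau,x'})\Big)\dd z.
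\]
Here $p_{\tau,x}(z)$ is the Poisson kernel of $i\tau-\Delta$, and the inverse is taken with Dirichlet conditions.

For $z\in B_0$ the Poisson kernel of the heat equation is smooth, flat at $t=0$, and exponentially decaying. So $p$ is a Schwartz function of $\tau$ with values in $C^\infty(\overline{B_0}\times\pr\dom)$. The inverse operator and all its $\tau$ derivatives are bounded on $L^2(\dom)$, uniformly in $\tau$ and $b$. The kernels $K_b$ therefore lie in a bounded subset of the Schwartz space of $\R\times\pr\dom\times\pr\dom$. Truncation in time and frequency shows that, for every $\alpha>0$, this set is covered by $\exp(C_\alpha\delta^{-\alpha})$ balls of radius $\delta$ in $L^1$. The $L^1$ distance between two kernels bounds $\delta_\infty$.

On the other hand, sums of disjoint bumps of width $l$ and height $l^{k+1}$ give at least $\exp(C^{-1}l^{-n})$ functions $b$. They are $O(l)$ in $C^k$, and their mutual distances in $L^\infty$ equal $l^{k+1}$. Take $\delta=l^M$ and $\alpha=1/M$. For small $l$, two of these functions have kernels in the same ball. Since $M$ is arbitrary, the pair with the closest kernels has the required property as $l\to0$.

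For (b), let $H>0$ be harmonic in $\dom$ and smooth on $\cdom$, with $H=1$ on $\Gamma$. We have $H\Delta(Hv)=\nabla\cdot(H^2\nabla v)$. So $u$ solves the PME for the medium $(H^{q+1},H^2)$ exactly when $H^qu$ solves it for $(1,1)$. For $\phi$ supported in $\Gamma$ these two solutions have the same boundary values, and their fluxes on $\Gamma$ differ by $\phi^m\pr_\nu H$. Thus the distance between the partial data is at most $C\sup_\Gamma|\pr_\nu H|$.

Choose a nonzero $\chi\in C_0^\infty(\pr\dom\setminus\overline\Gamma)$, supported in a chart with first coordinate $x'_1$. Let $H$ have boundary values $1+\lambda^{-k-1}\chi\cos(\lambda x_1')$. As $\lambda\to\infty$ we have $H\to1$ in $C^k(\cdom)$, while $\|H-1\|_{L^\infty}\geq C^{-1}\lambda^{-k-1}$. The Dirichlet-to-Neumann map of $\Delta$ has a smooth kernel off the diagonal, so $\sup_\Gamma|\pr_\nu H|=O(\lambda^{-M})$ for every $M$. This proves (b).

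\end{document}
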